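# Optimal degree bounds for smooth surfaces in projective four-space on quartic hypersurfaces with isolated singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Ellingsrud and Peskine [EP] proved that the smooth surfaces in $\mathbf P^4$ which are not of general type have bounded degree. Their proof, like the explicit bounds that followed ([C], [DS]), leads to the study of surfaces on hypersurfaces of small degree. Up to degree three the situation is understood: by the work of Aure and Koelblen ([A], [K]), a surface on a cubic which is not of general type has degree at most $8$.

For a smooth surface $S$ of degree $d$ on a quartic with isolated singularities, Ellia and Franco [EF] showed that $d\le 23$ if $p_g=0$. They also showed that $d\le 27$ if $h^0(\omega_S(-1))=0$, and hence if $S$ is not of general type. These seem to be the best bounds available; see [EFo] and [NR] for later work on surfaces in quartics. We determine the optimal bounds, for every twist of $\omega_S$.

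**Theorem.** *Let $S\subset\mathbf P^4_{\mathbf C}$ be a smooth surface of degree $d$ contained in a quartic hypersurface with isolated singularities.*

*(i) If $h^0(\omega_S(-k))=0$ for an integer $k\ge0$, then $d\le 4k+10$. In particular $d\le10$ if $p_g=0$, and $d\le 14$ if $h^0(\omega_S(-1))=0$.*

*(ii) If $S$ is not of general type, then $d\le 11$.*

*(iii) The bound in (i) is attained for every $k$, and by a rational surface if $k=0$. The bound in (ii) is attained by a blown-up K3 surface.*

We regard $S$ as a Weil divisor on the quartic $X$, so that (i) asks when the class $S-(k+1)H$ is effective. The main point is that every effective divisor in a class $\pm S+tH$ cuts a numerically connected curve on a general hyperplane section (Lemma 1, Corollary 2). This bounds the number of sections of $\pm S+tH$ in terms of $\mu=d^2-8(\pi-1)$, where $\pi$ is the sectional genus. We prove $\mu\le44$ (Lemma 7), in place of the estimate $\mu\le81$ of [EF]. Only the values $\mu=40$ and $\mu=41$ then need a closer look. They are treated with Mori theory and Severi's theorem.

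Some ideas are borrowed. Lemma 1 combines a depth argument used by Dao [Dao] with a global computation of Hochster's theta pairing in the spirit of [MPSW]. Lemma 7 adapts Varchenko's bound of $45$ for the number of nodes of a quartic threefold [V], by a classical signature argument. Extremal contractions were used to study Weil divisors on quartics by Kaloghiros [Ka]. The surfaces of degree $10$ and $11$ in (iii) are of known types ([DES], [P]). We construct them again because we need the quartic to have isolated singularities.

The hypothesis on the singularities is used throughout. We do not know whether the same bounds hold on every quartic.

## Generalities

*Notation.* $X=\{F=0\}\subset\mathbf P^4$ is a quartic with isolated singularities. It is normal, $\omega_X=\mathcal O_X(-1)$, and $H^1(\mathcal O_X(t))=H^2(\mathcal O_X(t))=0$ for all $t$. We denote by $H$ the hyperplane class, and by $Q$ a hyperplane section which is general with respect to the divisors under consideration. Thus $Q$ is a smooth K3 surface.

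A *class* is a linear equivalence class of Weil divisors on $X$. We write $\mathcal O(D)$, $h^i(D)$, $\chi(D)$ for the associated reflexive sheaf and its invariants. The numbers $A\cdot B$ and $D^2$ are always computed on $Q$, and $\deg A=A\cdot H$. For a class $D$ of degree $e$ put
$$\mu=e^2-4D^2,\qquad \varphi(j)=2+\frac{j^2-\mu}{8}.$$
The integer $\mu$ is the same for all the classes $\pm D+tH$, and $\mu\equiv e^2 \pmod 8$. By Riemann–Roch on $Q$,
$$\chi(D)-\chi(D-H)=\chi(\mathcal O_Q(D))=\varphi(e).\tag{1}$$

We say that $D$ is *CM* if $\mathcal O(D)$ is Cohen–Macaulay. Then all the classes $\pm D+tH$ are CM, and $h^i(D)=h^{3-i}(-D-H)$. So if $t\ge0$ and $D'=tH-D$ has degree $e'$, then
$$\chi(D)+\chi(D')=\sum_{-e'\le j\le e}\varphi(j).\tag{2}$$
Here and below, sums run over $j\equiv e\pmod 4$.

**Lemma 1.** *Let $A,B$ be classes of degrees $a,b$ such that $D=A+B$ is CM. Put $\mathcal A=\mathcal O(-A)$ and $\mathcal B=\mathcal O(B)$. Then $\mathcal Ext^1_X(\mathcal A,\mathcal B)=0$, and $\mathcal Ext^2_X(\mathcal A,\mathcal B)$ has length $4A\cdot B-ab$. In particular*
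$$4A\cdot B\ \ge\ ab .$$

**Proof.** We have $\mathcal Hom(\mathcal A,\mathcal B)=\mathcal O(D)$, and the higher $\mathcal Ext_X$ sheaves have finite length. At a point $x$, choose a presentation $0\to\Omega\to\mathcal O^r\to\mathcal A\to0$. The image $I$ of $\mathcal B^r\to\mathrm{Hom}(\Omega,\mathcal B)$ is $\mathcal B^r/\mathcal O(D)$, so it has depth at least $2$. Since $\mathrm{Hom}(\Omega,\mathcal B)$ is torsion free, the finite length module $\mathrm{Ext}^1=\mathrm{Hom}(\Omega,\mathcal B)/I$ embeds in $H^1_x(I)=0$.

On $\mathbf P=\mathbf P^4$ the sheaf $\mathcal A$ has homological dimension at most $2$. The change of rings sequence becomes
$$0\to\mathcal Ext^1_{\mathbf P}(\mathcal A,\mathcal B)\to\mathcal O(D+4H)\to\mathcal Ext^2_X(\mathcal A,\mathcal B)\to\mathcal Ext^2_{\mathbf P}(\mathcal A,\mathcal B)\to0 .$$
For any class $C$ put $\psi(C)=\chi(C+4H)-\chi(C)$. By (1), $\psi(C)=68+10\deg C+2C^2$. If $\chi_{\mathbf P}$ is the Euler form of $\mathbf P^4$, the sequence gives
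$$\operatorname{length}\mathcal Ext^2_X(\mathcal A,\mathcal B)=\chi_{\mathbf P}(\mathcal A,\mathcal B)+\psi(A+B).$$

We have $\chi_{\mathbf P}(\mathcal O_X,\mathcal B)=-\psi(B)$ and, by duality, $\chi_{\mathbf P}(\mathcal A,\mathcal O_X)=-\psi(-A-5H)=-\psi(A)$. The Chern characters of $[\mathcal A]-[\mathcal O_X]$ and $[\mathcal B]-[\mathcal O_X]$ start in codimension two, with coefficients $-a$ and $b$. So these two classes pair to $-ab$. The length is therefore
$$\psi(A+B)-\psi(A)-\psi(B)+\psi(0)-ab=4A\cdot B-ab.\qquad\blacksquare$$

**Corollary 2.** *If $D$ is an effective CM class of degree $e>0$, then $h^0(\mathcal O_Q(D))=\varphi(e)$. In particular $\varphi(e)\ge1$.*

**Proof.** Let $\Delta\in|D|$. By Bertini, every decomposition of $\Delta\cap Q$ into two effective divisors comes from a decomposition of $\Delta$. By Lemma 1, $\Delta\cap Q$ is numerically connected, so $h^0(\mathcal O_{\Delta\cap Q})=1$ by Ramanujam's lemma. Hence $h^1(\mathcal O_Q(D))=h^1(\mathcal O_Q(-D))=0$. $\blacksquare$

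**Lemma 3.** *Let $D$ be a CM class of degree $e\ge1$ with $\mu\le44$. Then*
$$h^0(D)\ \ge\ \chi(D)\ \ge\ b(e,\mu):=\sum_{0<j\le e}\varphi(j)+\sum_{j\le0}\min(\varphi(j),0).$$

**Proof.** Every class $C=\pm D+tH$ satisfies
$$h^0(C)-h^0(C-H)\le\max(\varphi(\deg C),0).\tag{3}$$
This is clear if $C$ is zero or not effective, and otherwise it follows from Corollary 2.

If $j>e$ and $j\equiv e \pmod 4$, then $j\ge5$. So $\varphi(j)\ge0$, because $\mu\le41$ when $j$ is odd. For $t\gg0$, (3) and (1) give
$$h^0(D)\ge h^0(D+tH)-\sum_{e<j\le e+4t}\varphi(j)=\chi(D).$$

Next let $D'=tH-D$ with $t\gg0$. By (3), $\chi(D')=h^0(D')\le\sum_{-e'\le j\le0}\max(\varphi(j),0)$. Now apply (2). $\blacksquare$

**Lemma 4.** *Let $D$ be a CM class of degree $e\ge6$ such that $h^0(D)\ge2$ and $D-H$ is not effective. Write $|D|=|N|+R$, where $R$ is the fixed part.*

*(i) If $|N|$ is composed with a pencil, then $h^0(D)\le1+e/3$. Moreover $h^0(D)\le2$ if $e\le9$, and $h^0(D)\le3$ if $e\le11$.*

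*(ii) Otherwise $h^0(D)\le\varphi(e)-\frac12(N\cdot R+D\cdot R)$. Every prime component $G$ of $R$, of degree $g$, satisfies $D\cdot G\ge\frac14g(e-g)-2$, and hence $D\cdot G\ge0$.*

**Proof.** (i) The pencil is rational, because its base is dominated by the regular surface $Q$. So $N\sim kE$, where $E$ is a prime divisor that moves and $k\ge h^0(D)-1$. Lines and conics on $Q$ do not move, so $f=\deg E\ge3$ and $3k\le e$.

Suppose that $k\ge2$ and $e\le9$, or that $k\ge3$ and $e\le11$. Then $f\le4$. Since $E\not\sim H$, the curve $E\cap Q$ is a plane cubic or a quartic of arithmetic genus one. Thus $E^2=0$, and Lemma 1 gives
$$4E\cdot R=4E\cdot(D-E)\ge f(e-f).$$
If $f=4$, then $e\ge 8$ and $R$ is zero or a plane. So $E\cdot R\le2$, a contradiction. If $f=3$, then $H\sim E+\Pi$ with $\Pi$ a plane. This plane is not a component of $R$, because $D-H$ is not effective. So $E\cdot R\le\deg R=e-3k$, and we get $e\ge12k-9\ge15$, again a contradiction.

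(ii) The class $N$ is nef and big on $Q$, and $H^0(\mathcal O(N))$ injects into $H^0(\mathcal O_Q(N))$. So $h^0(D)\le2+N^2/2$, while $D^2-N^2=N\cdot R+D\cdot R$. Finally $D\cdot G=G^2+G\cdot(D-G)$ with $G^2\ge-2$. Apply Lemma 1 and note that $g(e-g)\ge5$. $\blacksquare$

**Lemma 5.** *Let $D$ be a CM class with $(e,\mu)=(6,28)$, $(7,41)$ or $(8,40)$. Then $\chi(D)<\varphi(e)$.*

**Proof.** In the three cases $\varphi(e)=3,3,5$ and $\varphi(e-4)=-1,-2,-1$. By Corollary 2, $D-H$ is not effective. Suppose $\chi(D)\ge\varphi(e)$. Then $h^0(D)\ge\varphi(e)\ge3$ by Lemma 3, so we are in case (ii) of Lemma 4. If $R\neq0$, then $N\cdot R>0$ by Lemma 1, which contradicts the bound on $h^0(D)$. So $R=0$, and a general $\Delta\in|D|$ is integral. It is nondegenerate since $e>4$.

By (1), $\chi(D-2H)=\chi(D)-\varphi(e)-\varphi(e-4)>0$. Since $h^0(D-2H)=0$, we obtain
$$h^1(\mathcal I_{\Delta/\mathbf P^4}(1))=h^1(H-D)=h^2(D-2H)>0 .$$
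So $\Delta$ is an isomorphic projection of a nondegenerate surface in $\mathbf P^5$. Severi's theorem (see [Da]) says that an integral nondegenerate surface in $\mathbf P^5$ whose secant variety is not $\mathbf P^5$ is a cone or the Veronese surface. Such a cone has a five-dimensional tangent space at its vertex, and the Veronese surface has degree $4$. Both cases are impossible. $\blacksquare$

**Lemma 6.** *Let $D$ be a CM class of degree $e$, and let $G\subset X$ be a plane or an integral quadric. Put $\xi=\sum_x\operatorname{length}H^2_x(\mathcal O(D-G))$. Then*
$$2\xi\le4\,G\cdot(D-G)-\deg G\,(e-\deg G).$$

**Proof.** Write $G=\{u=v=0\}$ and $F=uf+vg$. Let $\mathcal N$ and $\mathcal D$ be the stalks of $\mathcal O(D-G)$ and $\mathcal O(D)$ at a point $x$, and put $E=H^2_x(\mathcal N)$. The sheaf $\mathcal O(-G)$ contains $u,v$, and $\mathcal O(G)$ contains $1$ and $f/v=-g/u$. So multiplication on $\mathcal N$ by any of $u,v,f,g$ factors through $\mathcal D$, and is therefore zero on $E$.

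The module $\mathcal O(-G)_x$ has a periodic free resolution given by the matrix $\left(\begin{smallmatrix}v&f\\-u&g\end{smallmatrix}\right)$ and its adjugate. Applying $\mathrm{Hom}(-,\mathcal N)$ we get a complex
$$\mathcal N^2\xrightarrow{\alpha}\mathcal N^2\xrightarrow{\beta}\mathcal N^2\xrightarrow{\alpha}\cdots .$$
Put $T=\mathrm{Ext}^2(\mathcal O(-G)_x,\mathcal N)$. Since $\mathrm{Ext}^1$ vanishes by Lemma 1, we have exact sequences
$$0\to\mathcal D\to\mathcal N^2\to\operatorname{im}\alpha\to0,$$
$$0\to\operatorname{im}\alpha\to\mathcal N^2\to\operatorname{im}\beta\to0,$$
$$0\to\operatorname{im}\beta\to\mathcal D\to T\to0 .$$
By the first, $E^2$ injects into $H^2_x(\operatorname{im}\alpha)$. Since $\alpha$ is zero on $E^2$, the second shows that the image lies in the image of $H^1_x(\operatorname{im}\beta)$. By the third, $H^1_x(\operatorname{im}\beta)\cong T$. So $2\operatorname{length}E\le\operatorname{length}T$. Sum over $x$ and apply Lemma 1. $\blacksquare$

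## Smooth surfaces on the quartic

Let $S\subset X$ be a smooth surface of degree $d$ and sectional genus $\pi$. Locally $S=\{y_1=y_2=0\}$ and $F=y_1f+y_2g$. So $\mathcal O(-S)$ is locally the cokernel of a $2\times2$ matrix with determinant $F$, and $\mathcal O(S)$ is the cokernel of its transpose. Hence the classes $\pm S+tH$ are CM, and their sheaves are locally generated by two elements. They all have $\mu=d^2-8(\pi-1)$.

From the sequence $0\to\mathcal O_X\to\mathcal O(S)\to\omega_S(1)\to0$ we get
$$H^0(\omega_S(-k))\cong H^0(\mathcal O(S-(k+1)H))\qquad(k\ge0).\tag{4}$$

**Lemma 7.** *We have $\mu\le44$.*

**Proof.** The normal bundle $N_S$ has $c_1=K_S+5H$ and $c_2=d^2$, so $c_2(N_S^*(4))=\mu$. The form $F$ gives a section of $N_S^*(4)$ which vanishes exactly on $S\cap\operatorname{Sing}X$. Hence $\mu=\sum l_x$, where $l_x$ is the colength of $(y_1,y_2,f,g)$ at $x$.

Let $F_0$ be a general quartic form and let $t\neq 0$ be small. Consider the smooth fourfold $V=\{z^4=F+tF_0\}\subset\mathbf P^5$, with the automorphism $z\mapsto iz$. Near a singular point $x$ of $X$, after dividing by $F_0$ and rescaling $z$, the fourfold $V$ is the Milnor fibre of $z^4-F$.

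For general small $\varepsilon_1,\varepsilon_2$, the hypersurface $y_1(f-\varepsilon_1)+y_2(g-\varepsilon_2)=0$ has $l_x$ nodes on $S$ near $x$. So this Milnor fibre contains $l_x$ disjoint copies of the Milnor fibre of the $A_3$ singularity $z^4-w_1^2-\dots-w_4^2$, compatibly with the automorphism. Each copy has a definite intersection form, and the eigenvalues of the automorphism on its fourth homology are $i,-1,-i$. It follows that the $i$-eigenspace of $H_4(V,\mathbf C)$ contains a subspace of dimension $\mu$ on which the hermitian intersection form is definite.

The Jacobian ring of a smooth quartic in five variables has dimensions $15,45,1$ in degrees $2,6,10$. By Griffiths' description of primitive cohomology, the eigenspace therefore has $h^{2,2}=45$ and $\{h^{3,1},h^{1,3}\}=\{15,1\}$. By the Hodge–Riemann relations its signature is $(45,16)$. So $\mu\le45$, and $45$ is not a square modulo $8$. $\blacksquare$

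**Lemma 8.** *If $\mu>20$, then $X$ has canonical singularities.*

**Proof.** Otherwise $X$, being Gorenstein, has a non-rational singular point. By a theorem of Ishii [I], a normal Gorenstein Fano threefold whose non-rational locus is finite and nonempty is a projective cone over a normal K3 surface or an abelian surface. The rulings have anticanonical degree one, so $X$ is the cone over $Q$.

Every class on $X$ is then the cone over its restriction to $Q$. The second local cohomology of $\mathcal O(S)$ at the vertex is $\bigoplus_tH^1(\mathcal O_Q(S+tH))$, and it vanishes because $S$ is CM. So $\varphi(j)\ge0$ for all $j\equiv d\pmod4$. Taking $|j|\le2$ gives $\mu\le20$. $\blacksquare$

**A small modification of $X$.** Let $D$ be a CM class such that $\mathcal O(D)$ is locally generated by two elements. Put $Y=\operatorname{Proj}\operatorname{Sym}\mathcal O(D)$, with tautological class $L$. The map $Y\to X$ is an isomorphism except over finitely many points, where the fibre is a line of $L$-degree one.

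Choose a resolution $0\to\mathcal E\to\mathcal F\to\mathcal O(D)\to0$ by vector bundles on $\mathbf P^4$. Then $Y\subset\mathbf P(\mathcal F)$ is the zero scheme of $\mathcal E\to\mathcal O(1)$, and it has the expected dimension. So $Y$ is an irreducible local complete intersection. It is regular in codimension one, hence normal. Since $Y\to X$ is small, $K_Y=-H$ and the direct image of $\mathcal O_Y(L+tH)$ is $\mathcal O(D+tH)$.

**Lemma 9.** *In this situation, assume that $X$ is canonical and $e=\deg D>0$.*

*(i) $12\chi(D)=12+7e-e^2+7D^2+2L^3$.*

*(ii) If $L$ is nef and $L^3>0$, then $\chi(D-H)\ge0$.*

*(iii) If $D$ is effective and $L$ is not nef, there is a prime divisor $G\subset X$ such that $\mathcal G=\mathcal O(D)/\mathcal O(D-G)$ has no nonzero section.*

**Proof.** (i) Pushing forward from $\mathbf P(\mathcal F)$, we see that the Chern classes $c_1,\dots,c_4$ of $\mathcal E^*-\mathcal F^*$ are $4,\ e,\ D^2,\ L^3$. They determine $\operatorname{ch}\mathcal O(D)$, and the formula is Riemann–Roch on $\mathbf P^4$.

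(ii) The threefold $Y$ is canonical, so $H^1(Y,K_Y+L)=0$ by Kawamata–Viehweg vanishing. By the Leray sequence $h^1(D-H)=0$. Also $h^3(D-H)=h^0(-D)=0$.

(iii) Let $\widetilde Y\to Y$ be a crepant projective birational morphism with $\widetilde Y$ terminal and $\mathbf Q$-factorial ([KM], 6.23 and 6.25). Then $\widetilde Y$ is Gorenstein and $-K_{\widetilde Y}=H$ is nef and big. So its cone of curves is spanned by finitely many curves, and $L$ is negative on some extremal ray. Since $L$ is nonnegative on the curves contracted in $X$, this ray is $K$-negative.

On a terminal $\mathbf Q$-factorial Gorenstein threefold, the contraction of a $K$-negative extremal ray is never small (see [Cu]). Here it is not of fibre type, because $L$ is effective. So a prime divisor $\widetilde G$ is covered by curves with $L<0$ and $H>0$. Divisors contracted by $\widetilde Y\to X$ map to points, so $\widetilde G$ is the strict transform of a prime divisor $G\subset X$.

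The sheaf $\mathcal G$ is torsion free of rank one on $G$. A nonzero section of $\mathcal G$ would pull back to a nonzero section of $L|_{\widetilde G}$, which is impossible. $\blacksquare$

**Proposition 10.** *Let $D=\pm S+tH$ have $(e,\mu)=(8,40)$, $(9,41)$ or $(11,41)$. If $D-H$ is not effective and $\chi(D)\ge\varphi(e)-2$, then $L$ is nef.*

**Proof.** By Lemma 3, $h^0(D)\ge\chi(D)\ge3,5,10$ respectively. So we are in case (ii) of Lemma 4, and
$$N\cdot R+D\cdot R\le4 .\tag{5}$$
Suppose that $L$ is not nef. By Lemma 8 we can take $G$ and $\mathcal G$ as in Lemma 9(iii). Then $G$ is a component of $R$.

Assume first that $G$ is a plane, and put $c=D\cdot G\ge0$. Then $\mathcal G\cong\mathcal I_\Xi(c)$ for a finite subscheme $\Xi\subset G$. Since $H^1_x(\mathcal G)\cong H^2_x(\mathcal O(D-G))$, its length is the number $\xi$ of Lemma 6. That lemma gives $2\xi\le4c+9-e$, so
$$\xi\le2c<\binom{c+2}{2}.$$
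Hence $\mathcal G$ has a nonzero section, a contradiction.

So $2\le\deg G\le\deg R\le e-3$. By Lemmas 4 and 1,
$$D\cdot R\ge D\cdot G\ge1,\qquad N\cdot R\ge\tfrac14\deg N\deg R\ge3 .$$
By (5) all these are equalities. This forces $e=8$, $R=G$ a quadric, $D\cdot G=1$ and $N\cdot G=3$. By Lemma 6, $\xi=0$, so $N=D-G$ is CM. It has degree $6$ and $N^2=D^2-4=2$, so its invariant $\mu$ is $28$.

We have $h^0(\mathcal G)=0$. Also $h^2(\mathcal G)=0$, because a nonzero map $\mathcal G\to\omega_G=\mathcal O_G(-2)$ would restrict, on the conic $G\cap Q$, to a nonzero map from degree $1$ to degree $-4$. Therefore
$$\chi(N)=\chi(D)-\chi(\mathcal G)\ge3 .$$
This contradicts Lemma 5. $\blacksquare$

## The case $\mu=40$

**Proposition 11.** *We have $\mu\ne40$.*

**Proof.** Suppose $\mu=40$. Then $4$ divides $d$, and $\varphi(0),\varphi(4),\varphi(8)=-3,-1,5$. Among the classes $\pm S+tH$ there are two of degree $8$, say $D$ and $D'=4H-D$. By (2), $\chi(D)+\chi(D')=5$, so we may assume $\chi(D)\ge3$. By Lemma 5, $\chi(D)\le4$.

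By Corollary 2, $D-H$ is not effective. So $L$ is nef by Proposition 10. Lemma 9(i) gives $L^3=6\chi(D)-23$, hence $\chi(D)=4$ and $L^3=1$. But then $\chi(D-H)=4-5<0$, against Lemma 9(ii). $\blacksquare$

## The case $\mu=41$

Here $d$ is odd, and the values of $\varphi$ at $1,3,5,7,9,11$ are $-3,-2,0,3,7,12$. Among the classes $\pm S+tH$ there is one of degree $7$, say $D$, and one of degree $9$, namely $D'=4H-D$.

**Proposition 12.** *If $\mu=41$, then $h^0(D')\ge3$ and $D$ is effective.*

**Proof.** By (2), $\chi(D)+\chi(D')=5$. By Lemmas 3 and 5, $-2\le\chi(D)\le2$. So $h^0(D')\ge\chi(D')\ge3$.

Suppose that $D$ is not effective. Then $\chi(D)\le0$ by Lemma 3, so $\chi(D')\ge5$. The class $D'-H$ is not effective, since $\varphi(5)=0$. By Proposition 10 the tautological class of $D'$ is nef. By Lemma 9(i) its cube is $6\chi(D')-32$. Hence $\chi(D')\ge6$, that is, $\chi(D)\le-1$.

Now $\chi(D+H)=\chi(D)+12\ge10$, so Proposition 10 also applies to $D+H$. Its tautological class is nef, with cube $6\chi(D+H)-54>0$. Lemma 9(ii) gives $\chi(D)\ge0$, a contradiction. $\blacksquare$

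## Examples

**Lemma 13.** *Let $D$ be a CM class of positive degree such that $\mathcal O(D)$ is globally generated and locally generated by two elements. Assume that $Y$ has finitely many singular points. Then for every $t\ge0$ a general member of $|D+tH|$ is a smooth surface.*

**Proof.** The system $|L+tH|$ has no base points. So its general member is smooth and meets each exceptional line of $Y\to X$ in one reduced point. It is therefore embedded by $Y\to\mathbf P^4$. $\blacksquare$

**Proposition 14.** *For every $k\ge0$ there is a smooth surface of degree $4k+10$ with $h^0(\omega_S(-k))=0$ on a quartic with isolated singularities. For $k=0$ it is rational.*

**Proof.** Let $\theta:\Omega^3(3)^{\oplus2}\to\Omega^1(1)^{\oplus2}$ be a general map on $\mathbf P^4$, and let $X$ be the quartic $\det\theta=0$. Maps $\Omega^3(3)\to\Omega^1(1)$ are contractions with bivectors. So the value of $\theta$ at a point is an arbitrary element of the $24$-dimensional space $\mathcal M$ of $2\times2$ block matrices with skew-symmetric $4\times4$ blocks. These matrices act on $W\otimes\mathbf C^2$, where $\dim W=4$, and $\mathcal M$ is stable under transposition.

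We count the pairs $(m,K)$ with $m\in\mathcal M$ and $K\subset\ker m$ of dimension two. Let $v=(v_1,v_2)$ and $v'=(v_1',v_2')$ be a basis of $K$. Each of the two block rows of $m$ must satisfy $8$ linear conditions. The relations among them are the pairs $w,w'\in W$ with
$$v_i\wedge w+v_i'\wedge w'=0\qquad(i=1,2).$$
If $w,w'$ are independent, then $K\subset U\otimes\mathbf C^2$ with $U=\langle w,w'\rangle$. If they are dependent, the relation corresponds to a decomposable vector in $K$. Two independent decomposable vectors again force $K\subset U\otimes\mathbf C^2$ for some two-dimensional $U$. When $K\subset U\otimes\mathbf C^2$, a block row satisfies $6$ independent conditions, or $5$ if $K=U\otimes c$ with $c\in\mathbf C^2$. We obtain the following table.

| $K$ | parameters for $K$ | conditions on $m$ |
|---|---|---|
| $K=U\otimes c$ | $5$ | $10$ |
| other $K$ inside some $U\otimes\mathbf C^2$ | $8$ | $12$ |
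| other $K$ containing a decomposable vector | $10$ | $14$ |
| all other $K$ | $12$ | $16$ |

So the matrices of corank at least $2$ have codimension at least $4$ in $\mathcal M$, and those of corank at least $3$ have codimension at least $6$. A two-dimensional kernel made only of decomposable vectors has the form $U\otimes c$ or $w\otimes\mathbf C^2$, and this happens in codimension at least $5$.

At a matrix of corank one, the differential of $\det$ on $\mathcal M$ vanishes only if the left and right kernels are spanned by $w\otimes c$ and $w\otimes c'$ with the same $w$. This involves $5$ parameters and $9$ conditions, so it happens in codimension at least $4$. By generic smoothness, $X$ has isolated singularities. Moreover $\operatorname{coker}\theta=\mathcal O(D)$ for a CM class $D$, and this sheaf is locally generated by two elements.

The points of $Y$ are the pairs $(x,[v])$ with $v\in\ker\theta_x^{T}$. An indecomposable $v$ imposes $8$ independent conditions on $\mathcal M$. So by generic smoothness $Y$ is smooth wherever $v$ is indecomposable. This includes a general point of each exceptional line, so $Y$ has finitely many singular points.

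From the resolution of $\mathcal O(D)$ we read off that $\deg D=6$, $h^0(D)=\chi(D)=0$ and $\chi(D-H)=-2$. Also $\mathcal O(D+H)$ is globally generated, because $\Omega^1(2)$ is. By Lemma 13 and (4), a general $S\in|D+(k+1)H|$ has the required properties.

Let $k=0$. Then $\varphi(6)=2$, so $\mu=36$, $\pi=9$ and $H\cdot K_S=6$. Also $\chi(\mathcal O_S)=\chi(D)+1=1$, and the double point formula gives $K_S^2=-9$. If $S$ had nonnegative Kodaira dimension, it would be obtained from its minimal model by at least $9$ blow-ups, and then $H\cdot K_S\ge9$. So $S$ is birationally ruled with $\chi(\mathcal O_S)=1$, hence rational. $\blacksquare$

**Proposition 15.** *There is a smooth surface of degree $11$, birational to a K3 surface, on a quartic with isolated singularities.*

**Proof.** Let $h_1,\dots,h_4$ be pairwise independent linear forms vanishing on a plane $\Pi_0$, and let $l_1,\dots,l_4$ be general linear forms. Put $\Pi_i=\{h_i=l_i=0\}$, $\Lambda_i=\Pi_0\cap\Pi_i$ and $Z=\Pi_0\cup\dots\cup\Pi_4$. Let $\mathcal L$ be the span of the $15$ quartics
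$$\prod_{i\in I}h_i\prod_{i\notin I}l_i,\qquad\emptyset\ne I\subset\{1,2,3,4\}.$$
Away from the lines $\Lambda_i$, the surface $Z$ is smooth and $\mathcal L$ generates its ideal. At a point lying on $\Lambda_1$ only, $\mathcal L$ generates $(h_1,h_2l_1)$. At $\Lambda_1\cap\Lambda_2$ it generates $(h_1l_2,h_2l_1,h_1h_2)$. So $Z$ is locally Cohen–Macaulay and $\mathcal L$ generates $\mathcal I_Z(4)$.

Let $X\in\mathcal L$ be general. It is smooth outside $Z$, and it has finitely many nodes on the smooth part of $Z$. At each of the six points $\Lambda_i\cap\Lambda_j$ it has a node. At the other points of $\Lambda_1$ its equation is $ah_1+bh_2l_1$, where $a$ has finitely many zeros on $\Lambda_1$ and $b$ vanishes at none of them. The same holds along the other lines.

So $X$ has isolated singularities, and $\mathcal O(-Z)$ is CM and invertible except at nodes. Over these nodes $Y$ is a small resolution. Lemma 13, applied to $D=4H-Z$, gives a smooth surface $S$ of degree $11$. It is residual to $Z$ in the intersection of two general members of $\mathcal L$.

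The four pencils $(h_i:l_i)$ define a birational map $\mathbf P^4\dashrightarrow(\mathbf P^1)^4$. It transforms $\mathcal L$ into the system of divisors of type $(1,1,1,1)$ through one point. Two general such divisors meet in a smooth K3 surface, and $S$ is birational to it. $\blacksquare$

## Conclusion

**Lemma 16.** *Let $D=S+tH$ have degree $e\ge7$. For $e=7,8,9,10,11$ we have $h^0(D)\ge1,4,3,4,10$ respectively. For $e\ge12$ we have $h^0(D)\ge(e^2-28)/8$.*

**Proof.** We know that $\mu\le44$, $\mu\ne40$ and $\mu\equiv e^2\pmod8$. The function $b$ of Lemma 3 is decreasing in $\mu$, and
$$b(7,33)=1,\quad b(8,32)=4,\quad b(9,33)=6,\quad b(10,44)=4,\quad b(11,41)=10 .$$
Together with Proposition 12, this settles $e\le11$. Since also $b(9,41)=2$ and $b(e,\mu)=b(e-4,\mu)+\varphi(e)$, for $e\ge12$ we get $b(e,\mu)\ge\varphi(e)\ge(e^2-28)/8$. $\blacksquare$

**Theorem 17.** *Let $S\subset\mathbf P^4$ be a smooth surface of degree $d$ on a quartic with isolated singularities.*

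*(i) If $k\ge0$ and $h^0(\omega_S(-k))=0$, then $d\le4k+10$.*

*(ii) If $S$ is not of general type, then $d\le11$.*

*(iii) All these bounds are attained.*

**Proof.** (i) If $d\ge4k+11$, the class $S-(k+1)H$ has degree at least $7$. It is effective by Lemma 16, so $h^0(\omega_S(-k))\ne0$ by (4).

(ii) Suppose $d\ge12$. The class $M=S-H$ has degree $e\ge8$, and it restricts to $K_S$ on $S$.

We claim that $mM-S$ is not effective for any $m\ge1$. Otherwise $mM\sim aS+\Delta$, with $a\ge1$ and $\Delta$ effective and not containing $S$. Then $(m-a)M\sim aH+\Delta$, so $m>a$. Restricting to $S$ shows that $K_S$ is big, against the hypothesis.

For $m=2$ the claim says that $M-H$ is not effective. For general $m$ it says that a homogeneous relation among the sections of $M$ which holds on $S$ also holds on $X$. So the image of $X$ under $|M|$ is the canonical image of $S$, which has dimension at most one. Thus $|M|$ is composed with a pencil. The upper bounds of Lemma 4(i) now contradict the lower bounds of Lemma 16, for every $e\ge8$.

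(iii) See Propositions 14 and 15. $\blacksquare$

**Corollary 18.** *The maximal degree of a smooth rational surface on a quartic in $\mathbf P^4$ with isolated singularities is $10$.*

**Proof.** Apply Theorem 17(i) and Proposition 14 with $k=0$. $\blacksquare$

The bound $27$ obtained in [EF] for threefolds improves in the same way.

**Corollary 19.** *Let $V\subset\mathbf P^5$ be a smooth threefold of degree $d$ on a quartic whose singular locus has dimension at most one. If $h^0(\omega_V)=h^1(\omega_V(-1))=0$, then $d\le14$.*

**Proof.** A general hyperplane section $S$ of $V$ lies on a quartic with isolated singularities. Since $\omega_V|_S=\omega_S(-1)$, the hypotheses give $h^0(\omega_S(-1))=0$. Apply Theorem 17(i) with $k=1$. $\blacksquare$
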